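\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ga}{\Gamma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The complexity of homomorphisms and cores of symmetric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is symmetric if its automorphism group is transitive on vertices and on arcs, and it is a core if it has no homomorphism to a proper subgraph. Hell and Ne\v{s}et\v{r}il proved that deciding the existence of a homomorphism to a fixed graph $H$ is NP-complete whenever $H$ is not bipartite. We prove that, for every such $H$, the problem remains NP-complete for connected symmetric graphs of bounded valency. In particular, $3$-colourability of symmetric graphs is NP-complete. We also prove that, for every projective symmetric core $H$ with at least three vertices, it is NP-hard to distinguish symmetric graphs of bounded valency that retract properly onto $H$ from those that are cores. Hence recognising cores among symmetric graphs is coNP-complete.
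\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs are assumed to be finite and simple. An \textit{arc} is an edge with a direction, and a graph is \textit{symmetric} if its automorphism group is transitive both on vertices and on arcs. We write $\Ga\to H$ if there is a \textit{homomorphism} from $\Ga$ to $H$, that is, a map of vertices that sends edges to edges. For fixed $H$, the problem of deciding whether an input graph $\Ga$ satisfies $\Ga\to H$ is called \textit{$H$-colouring}. A \textit{retraction} is an idempotent endomorphism. A graph whose only retraction is the identity is a \textit{core}; equivalently, all its endomorphisms are automorphisms. Every graph $\Ga$ retracts onto a core $\Ga^*$, which is unique up to isomorphism. We refer to \cite{HT} for these facts.

Symmetry puts strong restrictions on cores. If $\Ga$ is symmetric, then so is $\Ga^*$, and the order and valency of $\Ga^*$ divide those of $\Ga$ (see \cite{HT,GR}). Under further hypotheses there is very little choice. Connected non-bipartite $2$-arc-transitive graphs are cores \cite{GR}. A graph that has rank three \cite{CK}, or is distance-transitive \cite{GR11} or strongly regular \cite{Rob}, is a core unless its core is complete. Rotheram and Zhou \cite{RZ} studied the cores of the imprimitive symmetric graphs of order $pq$, for distinct primes $p$ and $q$. In several families their answer depends on the existence of a homomorphism between two smaller symmetric graphs. It is natural to ask whether homomorphisms and cores of symmetric graphs can be determined in general.

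Without symmetry the situation is understood. Hell and Ne\v{s}et\v{r}il proved that $H$-colouring is NP-complete for every non-bipartite $H$ \cite{HN90}, and that recognising cores is coNP-complete \cite{HN92}. The first result holds for inputs of bounded maximum valency \cite{Sig}. For vertex-transitive inputs, the clique and chromatic numbers are hard to compute for circulants \cite{CGV} and for Cayley graphs on direct powers of a fixed group \cite{GRo}. In those results the valency and the number of colours grow with the input, and the graphs are not required to be arc-transitive. A basic obstacle to going further is that highly symmetric graphs of bounded valency can be scarce. For example, there are only $n^{O(\log n)}$ cubic vertex-transitive graphs, or Cayley graphs of a fixed valency, of order at most $n$ \cite{PSV}. Vertex-transitive graphs with prescribed homomorphism properties can be obtained from residually finite groups \cite{AP}, but that method gives no polynomial bound on the order.

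Our main result is that the Hell--Ne\v{s}et\v{r}il dichotomy holds in full for symmetric graphs.

\begin{theorem}
\label{thm:main}
For every non-bipartite graph $H$ there is a constant $\Delta$ such that $H$-colouring is NP-complete for connected symmetric graphs of valency at most $\Delta$.
\end{theorem}

No symmetry is assumed of $H$. For bipartite $H$ the problem is solvable in polynomial time on all graphs. To our knowledge, Theorem \ref{thm:main} is new even for $H=K_3$ and vertex-transitive inputs of unrestricted valency.

The second result concerns cores. Projective cores are defined in \S\ref{sec:pre}. They include the complete graphs $K_r$ with $r\ge3$, the non-bipartite Kneser graphs, and the connected symmetric graphs of odd prime order, which are the targets occurring in \cite{RZ}.

\begin{theorem}
\label{thm:cores}
Let $H$ be a projective symmetric core with at least three vertices. There is a constant $\Delta$ such that it is NP-hard to distinguish between the following two cases, for a connected symmetric graph $\Ga$ of valency at most $\Delta$ and order greater than $|V(H)|$:
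\begin{itemize}
\item[\rm (a)] $\Ga^*\cong H$;
\item[\rm (b)] $\Ga$ is a core, and $H\to\Ga$.
\end{itemize}
\end{theorem}

\begin{corollary}
For connected symmetric graphs of valency at most some absolute constant, deciding whether the graph is a core is coNP-complete, and deciding whether its core is $K_3$ is NP-complete.
\end{corollary}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no efficiently testable criterion determines the cores of symmetric graphs. This is so even for graphs that are known to be cores or to have complete cores. We have made no attempt to estimate $\Delta$, and our results do not decide the conditions left open in \cite{RZ} for the particular orders $pq$.

The proofs have three ingredients. In \S\ref{sec:vector} we replace $H$ by a symmetric graph $\Psi\to H$ such that homomorphisms from powers of $\Psi$ to $H$, followed by an optimal vector colouring of $H$, depend on boundedly many coordinates. Vector colourings were introduced in \cite{KMS} and applied to cores in \cite{GRRSV}. Our argument builds on the Fourier methods of \cite{ADFS,FKN} and uses the invariance principle of \cite{BKLM}. In \S\ref{sec:csp} we hide an arbitrary graph in a constraint problem with a transitive automorphism group, by twisting a construction of Cai--F\"urer--Immerman type \cite{CFI} with a multilinear form. In \S\ref{sec:sym} we turn a graph with boundedly many orbits into a symmetric graph, at polynomial cost. The use of graph powers as gadgets, and of bounded essential arity as a source of hardness, comes from the algebraic theory of constraint satisfaction \cite{BBKO}. We do not use the Hell--Ne\v{s}et\v{r}il theorem itself, which also has algebraic \cite{Bul}, analytic \cite{KS} and topological \cite{MO} proofs.

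\section{Preliminaries}
\label{sec:pre}

We collect here some notation and the results that we quote.

For a graph $\Psi$ and a nonempty finite set $I$, the \textit{power} $\Psi^I$ has as vertices the maps $I\to V(\Psi)$, two being adjacent if they are adjacent in every coordinate. We write $\Psi^M$ when $I=\{1,\ldots,M\}$. If $\Psi$ is connected and non-bipartite, then $\Psi^M$ is connected. A \textit{diagonal} of $\Psi^M$ is a homomorphism $h\mapsto(\sigma_1h,\ldots,\sigma_Mh)$ with all $\sigma_i\in\Aut(\Psi)$. If $\Psi$ is symmetric, then every arc of $\Psi^M$ lies on a diagonal.

A core $H$ is \textit{projective} if every homomorphism $H^M\to H$ is a coordinate projection followed by an automorphism. Larose and Tardif \cite{LT} proved that every vertex-primitive core with at least three vertices is projective. This gives the examples in \S\ref{sec:intro}, but is not needed in the proofs.

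All norms of functions are taken with respect to probability measures, and $\|f\|=\|f\|_2$. Let $\nu$ be a distribution on a finite alphabet. A function $f$ on words of length $n$, with the measure $\nu^{\otimes n}$, has an orthogonal (Efron--Stein) decomposition $f=\sum_kf^{=k}$ by degree. Its part of degree one has the form $\sum_jg_j(x_j)$, where each $g_j$ has mean zero. If $P$ is a Markov operator reversible with respect to $\nu$, then $P^{\otimes n}$ preserves this decomposition. Its eigenvalues in degree $k$ are products of $k$ eigenvalues of $P$ on the functions of mean zero.

\begin{lemma}[{hypercontractivity; see \cite[Chapter 10]{OD}}]
\label{lem:hyper}
If every letter has probability at least $\alpha>0$, then $\|f^{\le k}\|_2\le K^k\|f\|_{4/3}$ for all real $f$ and all $k$, where $K$ depends only on $\alpha$.
\end{lemma}

A \textit{multislice} is the set of words of length $n$ with prescribed letter frequencies. An \textit{$(\alpha,\zeta)$-coupling} of two distributions on words of length $n$ is an $S_n$-invariant coupling $(x,y)$ such that $\Pr[x_j\ne y_j]\le\zeta$ for all $j$ and, for all $\epsilon>0$, the words differ in at least $\epsilon n$ places with probability at most $\alpha^{-1}e^{-\alpha\epsilon^2n}$.

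The uniform distribution on a multislice with frequencies $\nu$ has such a coupling with $\nu^{\otimes n}$, where $\zeta=O(n^{-1/2})$ and $\alpha$ depends only on the size of the alphabet. Indeed, sample $y$ from $\nu^{\otimes n}$, and let $x$ be a uniformly random nearest word of the multislice. The required bounds follow from Hoeffding's inequality.

We need the bilinear case of a theorem of Braverman, Khot, Lifshitz and Minzer.

\begin{theorem}[{\cite[Theorem 1.11]{BKLM}}]
\label{thm:inv}
For a fixed alphabet and all $\alpha,\epsilon\in(0,1)$ there is $\zeta>0$ such that the following holds for large $n$. Let $\mathcal U$ be a multislice of length $n$ whose frequencies $\nu$ are all at least $\alpha$. Let $\mu$ be an $S_n$-invariant distribution on $\mathcal U\times\mathcal U$ whose support is a connected bipartite graph between two copies of $\mathcal U$. Suppose that the nonzero values of the distribution $p$ of $(x_1,y_1)$ under $\mu$ are at least $\alpha$, and that $\mu$ has an $(\alpha,\zeta)$-coupling with $p^{\otimes n}$. Given an $(\alpha,\zeta)$-coupling $(x,y)$ of the uniform distribution on $\mathcal U$ with $\nu^{\otimes n}$, put $(Cf)(y)=\EE[f(x)\mid y]$. Then every $f:\mathcal U\to\RR$ satisfies
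$$
\bigl|\EE_\mu f(x)f(x')-\EE_{p^{\otimes n}}(Cf)(y)(Cf)(y')\bigr|\le\epsilon\|f\|_4^2 .
$$
\end{theorem}

\section{Vector colourings of multislice graphs}
\label{sec:vector}

\textit{In this section $H$ is a fixed non-bipartite graph of order $d$.}

Let $\lambda$ be the least real number for which there are unit vectors $\varphi(a)\in\RR^d$, $a\in V(H)$, with $\la\varphi(a),\varphi(b)\ra\le\lambda$ for all edges $ab$. A regular simplex shows that $\lambda<0$, and $\lambda>-1$ because $H$ is not bipartite. Fix such a $\varphi$, and let $U$ be its image.

\begin{definition}
A \textit{vector colouring} of a graph is a map $F$ from its vertices to the finite set $U$ such that $\la F(x),F(y)\ra\le\lambda$ for all edges $xy$. A vector colouring of $\Psi^M$ is \textit{split} if
$$
F(x_1,\ldots,x_M)=F_1(x_1)+\cdots+F_M(x_M),
$$
where $F_1,\ldots,F_M$ take their values in mutually orthogonal subspaces of $\RR^d$.
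\end{definition}

Every graph that maps to $H$ has a vector colouring. A split vector colouring depends on at least one and at most $d$ coordinates. The aim of this section is the following result.

\begin{theorem}
\label{thm:split}
For every $M_0$ there is a connected non-bipartite symmetric graph $\Psi$ with $\Psi\to H$ such that, for all $M\le M_0$, every vector colouring of $\Psi^M$ is split.
\end{theorem}

\subsection{The graphs $\Psi_n$}

We begin with a form of semidefinite duality.

\begin{lemma}
\label{lem:dual}
There are a connected non-bipartite subgraph $H_0$ of $H$ and a symmetric distribution $p$, whose support is the set of arcs of $H_0$ and whose marginal we denote by $\nu$, such that
$$
\sum_{a,b}p(a,b)g(a)g(b)\ge\lambda\sum_a\nu(a)g(a)^2\qquad\text{for all }g:V(H_0)\to\RR .
$$
\end{lemma}

\begin{proof}
The Gram matrices of $d$ unit vectors form a compact convex set. By the minimax theorem there is a symmetric distribution $p$ on the arcs of $H$ such that $\sum p(a,b)\la\psi(a),\psi(b)\ra\ge\lambda$ for every assignment $\psi$ of unit vectors. In particular, $\la\varphi(a),\varphi(b)\ra=\lambda$ on the support of $p$. Now take
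$$
\psi(a)=\bigl(\sqrt{1-\epsilon^2g(a)^2}\,\varphi(a),\ \epsilon g(a)\bigr).
$$
The terms of order $\epsilon^2$ give the stated inequality. It remains true when $p$ is restricted to a component $H_0$ of its support and normalised. Since $\lambda>-1$, the graph $H_0$ is not bipartite.
\end{proof}

For large even $n$ choose symmetric distributions $p_n\to p$, with the same support as $p$, such that all $np_n(a,b)$ are integers. Let $\nu_n$ be the marginal of $p_n$. Let $P$ and $P_n$ be the Markov operators on $V(H_0)$ defined by $p$ and $p_n$. All eigenvalues of $P$ are at least $\lambda$. So there is $\rho<1$ such that, for large $n$, the nontrivial eigenvalues of $P_n$ have modulus at most $\rho$ and are at least $\lambda-o(1)$.

\begin{definition}
The graph $\Psi_n$ has as vertices the words of length $n$ over $V(H_0)$ with letter frequencies $\nu_n$. Words $x$ and $y$ are adjacent if, for all letters $a$ and $b$, exactly $np_n(a,b)$ places $j$ satisfy $(x_j,y_j)=(a,b)$.
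\end{definition}

The group $S_n$ is transitive on the arcs of $\Psi_n$, and $x\mapsto x_1$ is a homomorphism to $H$. Let $T_n$ be the operator of the simple random walk on $\Psi_n$. Let $C_n$ be the operator in Theorem \ref{thm:inv} for the coupling described before that theorem.

\begin{lemma}
\label{lem:approx}
The graph $\Psi_n$ is connected and non-bipartite. Moreover, $T_n-C_n^*P_n^{\otimes n}C_n$ tends to zero in the $L^2$ operator norm.
\end{lemma}

\begin{proof}
Call letters $a,a'$ interchangeable if exchanging an occurrence of $a$ with an occurrence of $a'$ always takes a vertex to one joined to it by a walk of even length. This holds if $a$ and $a'$ have a common neighbour $b$ in $H_0$, because the word has a neighbour with $b$ in both places. Interchangeability is transitive, since $a$ and $a''$ can be exchanged in three steps through an occurrence of $a'$. As $H_0$ is connected and non-bipartite, all letters are interchangeable. Thus any two vertices of $\Psi_n$ are joined by a walk of even length, and the first assertion follows.

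The uniform distribution $\mu$ on the arcs of $\Psi_n$ is itself uniform on a multislice, over the alphabet of arcs of $H_0$. So all hypotheses of Theorem \ref{thm:inv} hold. The self-adjoint operator $Z=T_n-C_n^*P_n^{\otimes n}C_n$ therefore satisfies $|\la g,Zg\ra|\le\epsilon_n\|g\|_4^2$ for all $g$, where $\epsilon_n\to0$. Let $f$ be a unit eigenvector of $Z$ with eigenvalue $\theta$. Since $Z$ commutes with $S_n$, the function
$$
g=(n!)^{-1/2}\sum_{\pi\in S_n}\pm f\circ\pi,
$$
with independent random signs, lies in the same eigenspace. For each vertex $x$ we have $\EE g(x)^2=1$ and $\EE g(x)^4\le3$. Hence $|\theta|=\EE|\la g,Zg\ra|\le\sqrt3\,\epsilon_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}

Fix $M$. It suffices to show that every vector colouring of $\Psi_n^M$ is split when $n$ is large. Suppose instead that, for infinitely many $n$, there is a vector colouring $F$ that is not split. All limits below are taken along a subsequence of these $n$.

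Regard the vertices of $\Psi_n^M$ as words of length $Mn$. Let $T$, $C$ and $Q$ be the $M$-th tensor powers of $T_n$, $C_n$ and $P_n^{\otimes n}$. These operators are contractions, so Lemma \ref{lem:approx} gives
\begin{equation}
\label{eq:approx}
\|T-C^*QC\|\to0 .
\end{equation}

\medskip
\textsf{Step 1: $F$ is close to a function of degree one.}
Put $f=CF$ and $L=f^{=1}$. We have $\|f\|\le1$ and $\la F,TF\ra\le\lambda$. The eigenvalues of $Q$ are at least $\lambda-o(1)$ in degree one, and at least $\rho\lambda-o(1)$ in higher degrees. By (\ref{eq:approx}),
$$
\lambda+o(1)\ \ge\ \la f,Qf\ra\ \ge\ \lambda\|L\|^2+\rho\lambda\|f^{\ge2}\|^2-o(1).
$$
Since $\lambda<0$ and $\rho<1$, this forces $\|L\|\to1$. If $(x,y)$ is drawn from the coupling, then
\begin{equation}
\label{eq:close}
\EE|F(x)-L(y)|^2=1-2\la f,L\ra+\|L\|^2=1-\|L\|^2\to0 .
\end{equation}

\medskip
\textsf{Step 2: $F$ is close to a function of $d$ letters.}
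Write $L(y)=\sum_jg_j(y_j)$, where the $g_j:V(H_0)\to\RR^d$ have mean zero. Let $S_j$ be the covariance matrix of $g_j$, and put $w_j=\tr S_j$, so that $\sum_j w_j\le1$. Since $\max|g_j|^2=O(w_j)$, Hoeffding's inequality shows that each moment of $|L|$ is bounded. By (\ref{eq:close}), $|L|\to1$ in probability, and so the variance of $|L|^2$ tends to zero. The part of $|L|^2$ of degree two is $2\sum_{i<j}\la g_i(y_i),g_j(y_j)\ra$. Therefore
\begin{equation}
\label{eq:orth}
\sum_{i\ne j}\tr(S_iS_j)\to0 .
\end{equation}

List the places as $j_1,j_2,\ldots$ in decreasing order of $w_j$. We may assume that $g_{j_l}$ converges to a function $\gamma_l$ for each $l\le d+1$. By (\ref{eq:orth}) the values of $\gamma_1,\ldots,\gamma_{d+1}$ span mutually orthogonal subspaces of $\RR^d$. Hence $\gamma_{d+1}=0$. For $R=\{j_l:l>d\}$ we then obtain
$$
\frac1d\Bigl(\sum_{j\in R}w_j\Bigr)^2\le\tr\Bigl(\Bigl(\sum_{j\in R}S_j\Bigr)^2\Bigr)\le w_{j_{d+1}}+\sum_{i\ne j}\tr(S_iS_j)\to0 .
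$$
Define
$$
\widehat F(x)=\gamma_1(x_{j_1})+\cdots+\gamma_d(x_{j_d}).
$$
The coupling changes any given letter with probability $o(1)$, so (\ref{eq:close}) gives $\|F-\widehat F\|\to0$. Every choice of letters in the places $j_1,\ldots,j_d$ has probability bounded away from zero. Hence all values of $\widehat F$ lie in $U$, and the set $B=\{x:F(x)\ne\widehat F(x)\}$ has density $\beta\to0$.

Passing to the limit in $\|F\|=1$ and $\la F,TF\ra\le\lambda$, we find that $\sum_l\|\gamma_l\|^2=1$ and $\sum_l\la\gamma_l,P\gamma_l\ra\le\lambda$. By Lemma \ref{lem:dual}, $P\gamma_l=\lambda\gamma_l$ for all $l$. Consequently, uniformly in $x$,
\begin{equation}
\label{eq:eigen}
(T\widehat F)(x)=\sum_l(P_n\gamma_l)(x_{j_l})=\lambda\widehat F(x)+o(1).
\end{equation}

\medskip
\textsf{Step 3: $B$ is empty.}
Choose $\delta>0$ such that distinct vectors of $U$ have inner product at most $1-\delta$. Let $x\in B$, and let $x'$ be a random neighbour of $x$. By (\ref{eq:eigen}),
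$$
\EE\la F(x),\widehat F(x')\ra\ge\lambda+|\lambda|\delta-o(1).
$$
On the other hand, $\la F(x),\widehat F(x')\ra\le\lambda$ whenever $x'\notin B$. So $\Pr[x'\in B]\ge|\lambda|\delta/3$ for large $n$, and
\begin{equation}
\label{eq:stay}
\la1_B,T1_B\ra\ge|\lambda|\delta\beta/3 .
\end{equation}
The function $b=C1_B$ has values in $[0,1]$ and mean $\beta$. By (\ref{eq:approx}) and Lemma \ref{lem:hyper}, for each fixed $k$,
$$
\la1_B,T1_B\ra\le\la b,Qb\ra+o(1)\beta\le K^{2k}\beta^{3/2}+\rho^k\beta+o(1)\beta .
$$
Take $k$ with $\rho^k<|\lambda|\delta/3$. As $\beta\to0$, this is compatible with (\ref{eq:stay}) only if $\beta=0$ for large $n$.

Thus $F=\widehat F$. Collecting the terms $\gamma_l$ according to the factor of $\Psi_n^M$ that contains $j_l$, we see that $F$ is split. This is a contradiction. \qed

\section{A hard constraint problem with a transitive group}
\label{sec:csp}

A \textit{template} consists of a finite set $D$ of \textit{labels} and finitely many relations $C_i\subseteq D\times D$. An \textit{instance} consists of a finite set $X$ and corresponding relations $R_i\subseteq X\times X$. A \textit{constraint} is a triple $e=(u,v,i)$ with $(u,v)\in R_i$. A \textit{solution} is a map $X\to D$ that sends each $R_i$ into $C_i$.

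A \textit{$t$-list solution} assigns to each $u\in X$ a nonempty set $L(u)$ of at most $t$ labels. It is required that, for every constraint $e=(u,v,i)$, some set $L(e)\subseteq C_i$ has projections $\pr_1L(e)=L(u)$ and $\pr_2L(e)=L(v)$.

\begin{theorem}
\label{thm:csp}
For every $t\ge1$ there are a template, with $|C_i|\ge2$ for all $i$, and a polynomial-time algorithm with the following properties. Given a graph $Y$, the algorithm outputs an instance $(X,(R_i))$ and generators of a transitive permutation group $G$ on $X$ that preserves each $R_i$. Moreover:
\begin{itemize}
\item[\rm (a)] each $R_i$ is irreflexive, with all in- and out-valencies between $1$ and $9$, and the union of the $R_i$ is connected;
\item[\rm (b)] every map $X\to X$ that preserves each $R_i$ is a bijection;
\item[\rm (c)] if $Y$ is $3$-colourable, then the instance has a solution;
\item[\rm (d)] if the instance has a $t$-list solution, then $Y$ is $3$-colourable.
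\end{itemize}
\end{theorem}

We first treat $t=1$, where list solutions are just solutions. The graph $Y$ will be stored in a multilinear form. Translating one argument of the form changes it by a function that does not depend on that argument, and the instance is built so that it does not notice such changes.

\subsection{The construction for $t=1$}

Let $\Omega=\FF_3^4$, with basis $\mathcal P\cup\mathcal Q$, where $\mathcal P=\{p_0,p_1\}$ and $\mathcal Q=\{q_0,q_1\}$. Put $\mathcal S=\{0\}\cup\mathcal P\cup\mathcal Q$. Choose a prime $k=2\ell+1>3$ with $2^\ell\ge|V(Y)|$ and $k=O(\log|V(Y)|)$. After adding isolated vertices we may assume that $V(Y)=\{0,1\}^\ell$. For $u,v\in V(Y)$ let
$$
w(u,v)=(p_{u_1},\ldots,p_{u_\ell},q_{v_1},\ldots,q_{v_\ell},q_0)\in\Omega^k,
$$
with places indexed by $\ZZ_k$. Define a multilinear form $\Phi:\Omega^k\to\FF_3$ by its values on words of basis vectors. The value is $1$ on the cyclic shifts of the words $w(u,u)$, it is $2$ on the cyclic shifts of the words $w(u,v)$ with $uv\in E(Y)$, and it is $0$ otherwise. Then $\Phi$ is invariant under cyclic shifts. For $s\in\ZZ_k^*$ put $\Phi_s(x)=\Phi(x_0,x_s,\ldots,x_{(k-1)s})$.

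Let
$$
X=\{(x,i,s,y,z):x\in\Omega^k,\ i\in\ZZ_k,\ s\in\ZZ_k^*,\ y,z\in\FF_3\}.
$$
This set has polynomial size. A label is a tuple $(\omega,\eta,\zeta,\theta,\chi,\chi')\in\Omega\times\FF_3^5$ such that
\begin{equation}
\label{eq:label}
\omega=0\Rightarrow\theta=0,\qquad\theta=1\Rightarrow\chi=\chi',\qquad\theta=2\Rightarrow\chi\ne\chi' .
\end{equation}
The relations are given in Table \ref{tab:rel}. There $\gamma$ is a primitive root modulo $k$, and $be_i$ is the word with $b$ in place $i$ and zeros elsewhere. The template does not depend on $Y$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|p{7.6cm}}
\hline
Row & Successors of $(x,i,s,y,z)$ & Condition on the two labels\\ \hline
1 & $(x,i,s,y+1,z)$ & $\bar\eta=\eta+1$; all other entries unchanged\\ \hline
2 & $(x,i,s,y,z+1)$ & $\bar\zeta=\zeta+1$; all other entries unchanged\\ \hline
3 & $(x,i+s,s,*,z+y+\Phi_s(x))$ & $\theta,\chi,\chi'$ unchanged; $\bar\zeta=\zeta+\eta+\theta$ if $\omega\in\mathcal S$\\ \hline
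4 & $(x+be_i,i,s,y,*)$ & $\bar\omega=\omega+b$; $\eta$ unchanged; $\chi$ unchanged if $\omega,\bar\omega\in\mathcal Q$; $\chi'$ unchanged if $\omega,\bar\omega\in\mathcal P$\\ \hline
5 & $(x+be_{i+s},i,s,*,*)$ & $\omega$ unchanged\\ \hline
6 & $(x,i,\gamma s,*,*)$ & $\omega$ unchanged\\ \hline
\end{tabular}
\caption{\small The relations of the instance and of the template. A star is an arbitrary element of $\FF_3$, and bars refer to the label of the successor. Rows 4 and 5 give one relation for each nonzero $b\in\Omega$.}
\label{tab:rel}
\end{table}

\begin{lemma}
\label{lem:trans}
The instance admits a transitive group with explicit generators, and it satisfies {\rm (a)} and {\rm (b)}.
\end{lemma}

\begin{proof}
An affine permutation $\pi:i\mapsto ai+c$ of $\ZZ_k$ acts by
$$
(x,i,s,y,z)\mapsto(x\circ\pi^{-1},\pi(i),as,y,z).
$$
This preserves all relations because $\Phi$ is invariant under cyclic shifts.

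Next write $i=-js$ with $0\le j<k$, and let $[\,\cdot\,]$ denote an indicator. Row 3 replaces $j$ by $j-1$ modulo $k$. For $b\in\Omega$, the difference $\delta=\Phi_s(x+be_0)-\Phi_s(x)$ is independent of $x_0$. Consider the three maps that send $(x,i,s,y,z)$ to
\begin{gather*}
(x+be_0,\ i,\ s,\ y-[j=0]k\delta,\ z-j\delta),\\
(x,i,s,y,z+1),\qquad (x,\ i,\ s,\ y+[j=1]-[j=0],\ z+[j=0]).
\end{gather*}
The first map increases $z+y+\Phi_s(x)$ by $-(j-1)\delta$ if $j\ge1$, and by $-(k-1)\delta$ if $j=0$. This is exactly its effect on the last entry of a successor in row 3. It preserves row 4 because the change in $y$ is independent of $x_i$. The other rows are immediate, and the other two maps are checked in the same way.

The affine maps are transitive on the pairs $(i,s)$. The conjugates of the maps of the first kind are transitive on the words $x$. The last two maps are transitive on the pairs $(y,z)$ when $i=0$. So all these maps generate a transitive group.

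Call the nine elements with given $(x,i,s)$ a \textit{fibre}. Rows 1 and 2 are permutations, and the orbits of the group they generate are the fibres. Each other relation induces a permutation of the set of fibres, and these permutations generate a transitive group. This gives connectivity, and the rest of (a) is clear. A map that preserves all relations sends each fibre onto a fibre. The induced map on fibres commutes with a transitive group, and is therefore onto. This proves (b).
\end{proof}

\begin{lemma}
\label{lem:encode}
The instance has a solution if and only if $Y$ is $3$-colourable.
\end{lemma}

\begin{proof}
Take a solution. By rows 1 and 2, the entries $\omega,\theta,\chi,\chi'$ depend only on the fibre, and
$$
\eta=y+\eta_0(x,i,s),\qquad\zeta=z+\zeta_0(x,i,s)
$$
for some functions $\eta_0$ and $\zeta_0$. By row 3, the entries $\theta,\chi,\chi'$ depend only on $(x,s)$. By rows 5 and 6, $\omega$ depends only on $i$ and $x_i$. Row 4 then shows that $\omega=x_i-a_i$ for some $a\in\Omega^k$, and that $\eta_0(x,i,s)$ is independent of $x_i$. The remaining condition of row 3 reads
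\begin{equation}
\label{eq:cycle}
\Phi_s(x)+\zeta_0(x,i+s,s)=\zeta_0(x,i,s)+\eta_0(x,i,s)+\theta(x,s)\qquad\text{if }\omega\in\mathcal S .
\end{equation}

Fix $s=1$ and omit it from the notation. If $x-a\in\mathcal S^k$, then summing (\ref{eq:cycle}) over $i$ gives
\begin{equation}
\label{eq:sum}
k\Phi(x)=\sum_i\eta_0(x,i)+k\theta(x).
\end{equation}
Let $w$ be a word of basis vectors. For each $I\subseteq\ZZ_k$ take (\ref{eq:sum}) at $x=a+\sum_{i\in I}w_ie_i$, multiply by $(-1)^{k-|I|}$, and add. By multilinearity the left side becomes $k\Phi(w)$. Each term $\eta_0(x,i)$ cancels because it is independent of $x_i$. By (\ref{eq:label}), $\theta(x)=0$ unless $I=\ZZ_k$. As $k\ne0$ in $\FF_3$, we conclude that $\theta(a+w)=\Phi(w)$.

By row 4, $\chi(a+w(u,v))$ depends only on $u$, and $\chi'(a+w(u,v))$ depends only on $v$. Denote these values by $\chi(u)$ and $\chi'(v)$. By (\ref{eq:label}) we have $\chi(u)=\chi'(u)$ for all $u$, and $\chi(u)\ne\chi'(v)$ for all edges $uv$. So $\chi$ is a $3$-colouring of $Y$.

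Conversely, let $f:V(Y)\to\FF_3$ be a proper colouring. Put $\omega=x_i$ and $\eta=y$. Put $\theta=\Phi_s(x)$ if $x\in\mathcal S^k$, and $\theta=0$ otherwise. For fixed $(x,s)$, the equations (\ref{eq:cycle}) with $\eta_0=0$ are arranged around a cycle. If $x\in\mathcal S^k$, they are solved by $\zeta_0=0$. Otherwise at least one of them is absent, and again they have a solution. Put $\zeta=z+\zeta_0$.

Finally, suppose that $(x_0,x_s,\ldots,x_{(k-1)s})$ is a cyclic shift of a word that agrees with some $w(u,v)$ in its first $2\ell$ letters and ends in a letter of $\mathcal Q$. Then put $\chi=f(u)$ and $\chi'=f(v)$. In all other cases put $\chi=\chi'=0$. These labels satisfy (\ref{eq:label}) and all rows of Table \ref{tab:rel}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:csp}}

For general $t$ we use the set $X^t$, the labels $D^t$ and the group $G^t$. For each $l\le t$ and each $R_i$ there is one relation, which changes the $l$-th entry according to $R_i$ and fixes the others. The corresponding condition on labels is that the $l$-th entries satisfy $C_i$ and the others are unchanged. Parts (a) and (c) are clear. Part (b) follows as in Lemma \ref{lem:trans}, with products of fibres in place of fibres.

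We prove (d) by an extremal argument in the spirit of \cite{BK}. Let $L$ be a $t$-list solution. Since $X$ is connected, the projection of $L(u_1,\ldots,u_t)$ to its first $l$ entries depends only on $u_1,\ldots,u_l$. Denote it by $L_l(u_1,\ldots,u_l)$. Choose $u_1,u_2,\ldots$ in turn so that each $|L_l|$ is as large as possible. Since $1=|L_0|\le\cdots\le|L_t|\le t$, we have $|L_l|=|L_{l-1}|$ for some $l$.

Fix an element of $L_{l-1}(u_1,\ldots,u_{l-1})$. For every $v\in X$ it has a unique extension in $L_l(u_1,\ldots,u_{l-1},v)$. Let $\xi(v)$ be the last entry of this extension. If $(v,v')\in R_i$, then a constraint that changes the $l$-th entry from $v$ to $v'$ pairs these two extensions. Hence $(\xi(v),\xi(v'))\in C_i$. So $\xi$ is a solution of the original instance, and $Y$ is $3$-colourable by Lemma \ref{lem:encode}. \qed

\section{Symmetric graphs from graphs with few orbits}
\label{sec:sym}

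\textit{In this section $\Psi$ is a connected non-bipartite symmetric graph, $t\ge1$ and $m=4t+2$. A \emph{cell} of a graph $A$ is a homomorphism $\Psi\to A$. We assume that $A$ is connected, that every edge of $A$ lies in the image of a cell, and that $G\le\Aut(A)$.}

The $G$-orbits on cells are called \textit{types}. Let $\tau$ be their number, and put $N=m\tau$. We regard the vertices of $A^N$ as words with $N$ \textit{places}, and write $x_J$ for the restriction of a word $x$ to a set $J$ of places.

\begin{definition}
A \textit{trade} is specified by two distinct places $j$ and $i$, an arc $(a,b)$ of $A$, and an element $g\in G$. It applies to the words with $(x_j,x_i)=(a,gb)$, and replaces these two letters by $(b,ga)$. Trades are \textit{disjoint} if they have no place in common.
\end{definition}

\begin{theorem}
\label{thm:sym}
There is a connected symmetric subgraph $\Ga$ of $A^N$, with $\Psi\to\Ga$, that has the following properties.
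\begin{itemize}
\item[\rm (a)] The number of letters in a given $G$-orbit is the same for all vertices of $\Ga$. For every arc $(x,y)$ of $\Ga$, each $G$-orbit of arcs of $A$ contains $(x_j,y_j)$ for at least two places $j$.
\item[\rm (b)] The set $V(\Ga)$ is closed under trades. Any prescribed letters in at most $2t+2$ places occur together in some vertex of $\Ga$.
\item[\rm (c)] If $1\le|J|\le2t$ and $c_j$, $j\in J$, are cells, then some homomorphism $\kappa:\Psi^J\to\Ga$ satisfies $\kappa(h)_j=c_j(h_j)$ for all $j\in J$.
\item[\rm (d)] Let $F$ map $V(\Ga)$ to a real vector space. Suppose that, for every homomorphism $\kappa:\Psi^m\to\Ga$, the map $F\circ\kappa$ is a sum of at most $t$ functions of one coordinate each. Then $F(x)$ depends only on $x_J$, for some set $J$ of at most $2t$ places.
\end{itemize}
Suppose that $\Psi$ and $t$ are fixed, and that the maximum valency of $A$ and the number of $G$-orbits on $V(A)$ are bounded. Then $\Ga$ has bounded valency, and it can be constructed in polynomial time from $A$ and generators of $G$.
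\end{theorem}

\subsection{The construction}

Fix an arc $(o,o')$ of $\Psi$. Every arc of $A$ has the form $(c(o),c(o'))$ for a cell $c$. For each $\sigma\in\Aut(\Psi)$, the map $c\mapsto c\sigma$ permutes the types.

A \textit{frame} is an $N$-tuple of cells in which each type occurs $m$ times. It defines a homomorphism $\Psi\to A^N$. Let $\widehat\Ga$ be the union of the images of all frames. Every arc of $\widehat\Ga$ is the image of $(o,o')$ under a frame, and $G\wr S_N$ is transitive on frames. So $\widehat\Ga$ is symmetric.

For a $G$-orbit $O$ on $V(A)$, let $\tau_O\ge1$ be the number of types of cells $c$ with $c(o)\in O$. The vertices of $\widehat\Ga$ are exactly the words with $m\tau_O$ letters in each $O$. Choose a vertex $x^0$ in which any two letters from the same orbit are equal, and let $\Ga$ be the component of $\widehat\Ga$ containing $x^0$. Then $\Ga$ is symmetric, $\Psi\to\Ga$, and (a) holds.

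Under the hypotheses in the last part of the theorem, there are $O(|V(A)|)$ cells and $\tau$ is bounded. So the types and all frames can be listed in polynomial time. The valency of $\Ga$ is bounded because $\Ga\subseteq A^N$.

A \textit{row} at a vertex $x$ is a set $I$ of $\tau$ places, together with cells $c_j$, $j\in I$, one of each type, such that $c_j(o)=x_j$. A set of places carries a row exactly when it has $\tau_O$ letters in each $O$, and the cell at one of its places may then be prescribed. Hence any family of disjoint rows at $x$ extends to $m$ disjoint rows $I_1,\ldots,I_m$. These define a map
\begin{equation}
\label{eq:cube}
\kappa:\Psi^m\to\widehat\Ga,\qquad\kappa(h_1,\ldots,h_m)_j=c_j(h_l)\quad\text{for }j\in I_l .
\end{equation}
Its composition with any diagonal is a frame, so $\kappa$ is a homomorphism. Since $\Psi^m$ is connected, its image lies in the component of $x$. To \textit{slide} a row is to replace each of its letters $c_j(o)$ by $c_j(o')$. By (\ref{eq:cube}), sliding does not leave a component.

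\subsection{Trades}

Fix $\sigma\in\Aut(\Psi)$ that reverses the arc $(o,o')$.

\begin{lemma}
\label{lem:trades}
The vertices of $\Ga$ are exactly the words obtainable from $x^0$ by trades. Suppose that $F$ is as in Theorem \ref{thm:sym}{\rm (d)} and that $n\le t+1$ disjoint trades apply to a vertex $x$ of $\Ga$. Then the changes that they cause in $F$ are additive, and at most $t$ of these changes are nonzero.
\end{lemma}

\begin{proof}
Let $(x,y)$ be an arc of $\Ga$. Composing cells with $\sigma$ shows that each orbit of arcs of $A$ occurs among the $(x_j,y_j)$ as often as its reverse. This number is even because $m$ is even. So the places can be paired to express the passage from $x$ to $y$ as a product of trades.

Now take $n\le t+1$ disjoint trades at $x\in V(\Ga)$. Let the $l$-th have places $j_l$ and $i_l$, arc $(c^l(o),c^l(o'))$ for a cell $c^l$, and group element $g_l$. Since $m\ge3n$, there are disjoint rows $I_1,\ldots,I_n$ at $x$ such that $I_l$ has the cell $c^l$ at $j_l$ and contains no other place of the trades. Slide all these rows, obtaining a vertex $w$.

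At $w$ there are two rows for each $l$. The first is $I_l$ with its cells composed with $\sigma$. Sliding it undoes the previous slide. The second is obtained from the first by replacing the place $j_l$ by $i_l$, with the cell $g_lc^l\sigma$. Sliding it completes the $l$-th trade. In particular, trades do not leave $\Ga$, which proves the first assertion.

Let $\delta_l$ and $\delta_l'$ be the changes in $F$ when only the first, or only the second, of these two rows is slid at $w$. For $S\subseteq\{1,\ldots,n\}$, let $x^S$ be the result of applying to $x$ the trades indexed by $S$. It is obtained from $w$ by sliding $n$ disjoint rows. By (\ref{eq:cube}) and the hypothesis on $F$,
$$
F(x^S)=F(w)+\sum_{l\notin S}\delta_l+\sum_{l\in S}\delta_l',
$$
and at most $t$ terms in the two sums are nonzero. So the $l$-th trade always changes $F$ by $\delta_l'-\delta_l$. If $t+1$ of these differences were nonzero, then a suitable $S$ would give $t+1$ nonzero terms.
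\end{proof}

\begin{lemma}
\label{lem:fibres}
Let $|J|\le2t$. Two vertices of $\Ga$ that agree on $J$ are joined by a sequence of trades that avoid $J$.
\end{lemma}

\begin{proof}
Let $[x]$ be the class of $x$ under the trades that avoid $J$. A \textit{step} is a place $j\in J$ together with an arc $(a,b)$ of $A$. We apply it to a vertex with $x_j=a$ by trading with a \textit{helper}, that is, a place $i\notin J$ whose letter lies in the orbit of $b$. Every orbit is represented in at least $m$ places, so the helper may be chosen outside any given set of fewer than $m$ places.

The class of the result does not depend on the choices made. Indeed, the results for two different helpers $i$ and $i'$ differ by a trade on $\{i,i'\}$, and two results with the same helper can both be compared with a third. The class also depends only on $[x]$, because the helper can be chosen outside any given trade. Thus steps act on classes, and a step is undone by the step along the reversed arc. A trade with both places in $J$ is the product of two steps with the same helper. By Lemma \ref{lem:trades}, every class is therefore obtained from $[x^0]$ by a sequence of steps.

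It remains to show that a sequence of steps which restores the letters $x^0_J$ also restores the class $[x^0]$. Choose distinct places $j'\notin J$, one for each $j\in J$, with $x^0_{j'}=x^0_j$, and let $J'$ be the set of them. Since $|J\cup J'|\le4t<m$, we can perform the sequence with all helpers outside $J\cup J'$. The final vertex $x$ agrees with $x^0$ on $J\cup J'$. So the permutation of places that exchanges each $j$ with $j'$ fixes both $x^0$ and $x$. It transforms our sequence into a sequence of trades from $x^0$ to $x$ that avoid $J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}

Lemma \ref{lem:trades} gives the first part of (b). For the second, move each prescribed place along a path of $A$ to its prescribed letter, by trades with places that are not prescribed. This is possible because $2t+2<m$.

For (c), use (b) to find a vertex $x$ with $x_j=c_j(o)$ for all $j\in J$. Choose $m$ disjoint rows at $x$ so that the places of $J$ lie in different rows and carry the given cells. In (\ref{eq:cube}), set the coordinates of the remaining rows equal to one of the coordinates $h_j$, $j\in J$.

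We prove (d). Consider a trade on the places $j$ and $i$. By Lemma \ref{lem:fibres}, any two vertices to which it applies are joined by trades that avoid $\{i,j\}$. By Lemma \ref{lem:trades}, it therefore changes $F$ by the same amount wherever it applies. Call the trade \textit{live} if this amount is nonzero. By (b), any $t+1$ disjoint trades apply to a common vertex, so by Lemma \ref{lem:trades} they are not all live. Let $J$ be the set of places of a maximal family of disjoint live trades. Then $|J|\le2t$, and the trades that avoid $J$ preserve $F$. Now Lemma \ref{lem:fibres} gives (d). \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Let $H$ be a non-bipartite graph of order $d$. We use the vector colourings of \S\ref{sec:vector}. Take the template of Theorem \ref{thm:csp} with $t=d$. Then take $\Psi$ from Theorem \ref{thm:split}, where $M_0$ is the largest of $4d+2$ and the numbers $|C_i|$. These choices depend only on $H$.

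Given a graph $Y$, let $(X,(R_i))$ and $G$ be as in Theorem \ref{thm:csp}. We define a graph $A_0$. For each $u\in X$ it has \textit{terminals} $(u,p)$, where $p\in V(\Psi)^D$. For each constraint $e=(u,v,i)$ it contains a separate copy $\{e\}\times\Psi^{C_i}$ of $\Psi^{C_i}$, called the \textit{cube} of $e$. For all $p$, we join $(u,p)$ to the neighbours of $(e,p\circ\pr_1)$ in this cube, and $(v,p)$ to the neighbours of $(e,p\circ\pr_2)$ in this cube.

The graph $A_0$ is connected and has bounded maximum valency. Each of its edges lies in a copy of some $\Psi^{C_i}$, and hence in the image of a homomorphism from $\Psi$. The group $G$ acts on $A_0$ through the first entries of the vertices, with boundedly many orbits.

\begin{lemma}
\label{lem:A0}
If $Y$ is $3$-colourable, then $A_0\to H$. If $A_0$ has a vector colouring, then $Y$ is $3$-colourable.
\end{lemma}

\begin{proof}
A solution $\xi$ of the instance gives the homomorphism $A_0\to\Psi$ defined by
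$$
(u,p)\mapsto p(\xi(u)),\qquad(e,q)\mapsto q(\xi(u),\xi(v))\quad\text{for }e=(u,v,i).
$$
Since $\Psi\to H$, this proves the first assertion.

Let $F$ be a vector colouring of $A_0$. It is split on the cube of each constraint $e=(u,v,i)$. Let $L(e)\subseteq C_i$ be the set of coordinates on which it depends there, so that $1\le|L(e)|\le d$. If we replace the value at $(e,p\circ\pr_1)$ by $F(u,p)$, we obtain another vector colouring of the cube, and this is split too. As $|C_i|\ge2$, two sums of functions of one coordinate cannot differ at exactly one vertex. Hence $F(u,p)=F(e,p\circ\pr_1)$ for all $p$.

The summands of a split colouring take values in orthogonal subspaces, so they cannot cancel. Thus the set $L(u)\subseteq D$ of coordinates on which $p\mapsto F(u,p)$ depends is exactly $\pr_1L(e)$. Similarly, $L(v)=\pr_2L(e)$. So $L$ is a $d$-list solution, and $Y$ is $3$-colourable.
\end{proof}

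Apply Theorem \ref{thm:sym} to $\Psi$, $A_0$ and $G$, with $t=d$. In polynomial time we obtain a connected symmetric graph $\Ga$ whose valency is bounded in terms of $H$. If $Y$ is $3$-colourable, then $\Ga\to A_0\to H$.

Conversely, suppose that $\Ga\to H$, and let $F$ be a vector colouring of $\Ga$. For every homomorphism $\kappa:\Psi^{4d+2}\to\Ga$, the vector colouring $F\circ\kappa$ is split. By Theorem \ref{thm:sym}(d), $F(x)$ depends only on $x_J$ for some $J$ with $|J|\le2d$. The set $J$ is nonempty because $F$ is not constant. For $a\in V(A_0)$, let $F_0(a)$ be the value of $F$ at a vertex that has the letter $a$ in all places of $J$. Such a vertex exists by Theorem \ref{thm:sym}(b).

Let $ab$ be an edge of $A_0$. Apply Theorem \ref{thm:sym}(c) with all $c_j$ equal to one cell whose image contains this edge. We obtain adjacent vertices of $\Ga$ whose restrictions to $J$ are $(a,\ldots,a)$ and $(b,\ldots,b)$. Hence $F_0$ is a vector colouring of $A_0$, and $Y$ is $3$-colourable by Lemma \ref{lem:A0}.

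We have reduced $3$-colourability of arbitrary graphs to $H$-colouring of connected symmetric graphs of bounded valency. Membership in NP is clear, so Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:cores}}
\label{sec:cores}

\textit{In this section $H$ is a projective symmetric core of order $r\ge3$, and $(o,o')$ is an arc of $H$.}

Such a graph is connected and non-bipartite, and has no cut vertex. Given $Y$, let $A_0$ and $G$ be as in \S\ref{sec:main}. Thus $A_0\to H$ if and only if $Y$ is $3$-colourable. We first replace $A_0$ by a graph that looks locally like a tree of copies of $H$.

\subsection{The graph $A$}

The following gadget uses the parity argument familiar from edge colouring. Fix a connected $r$-regular bipartite graph $B$ of girth greater than $r^4$; such graphs exist by \cite{ES}, after passing to a bipartite double cover if necessary. Colour its edges properly with the vertices of $H$, and fix an edge $z_0z_1$ of colour $o$. Take a copy $H_z$ of $H$ for each $z\in V(B)$. For each edge $zz'\ne z_0z_1$, of colour $h$ say, identify the vertices $h$ of $H_z$ and $H_{z'}$. We call the resulting graph a \textit{link}. Its \textit{ends} are the vertices $o$ of $H_{z_0}$ and $H_{z_1}$.

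Since $B$ has no bridge, a link remains connected when its ends are deleted. A homomorphism from a link to $H$ is bijective on each $H_z$. Comparing the number of times each value is taken on the two sides of $B$, we see that the two ends have the same image. Every vertex of $H$ occurs as this common image.

To construct $A$, begin with the vertices of $A_0$, which we call \textit{old}, and no edges. For each arc $(a,b)$ of $A_0$ add a new copy of $H$, a link whose ends are $a$ and the vertex $o$ of this copy, and a link whose ends are $b$ and the vertex $o'$ of this copy. The vertices added for one arc induce a connected graph, the \textit{piece} of that arc.

Then $A$ is connected and has bounded maximum valency, and $G$ acts on it with boundedly many orbits. Since $H$ is symmetric,
\begin{equation}
\label{eq:A}
A\to H\iff A_0\to H\iff Y\text{ is $3$-colourable}.
\end{equation}
We call the copies of $H$ used in the construction \textit{bricks}. Every cycle of bricks lies in a link or passes through a link from end to end. So the union of at most $r^4$ bricks has exactly these bricks as its blocks.

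\begin{lemma}
\label{lem:brick}
Every homomorphism $\beta:H^M\to A$ depends on exactly one coordinate, and has a brick as its image.
\end{lemma}

\begin{proof}
Suppose first that $M\le2$. Let $T$ be the union of the bricks that contain the image of an edge. It is connected and its blocks are bricks, so some homomorphism $\psi:T\to H$ is an isomorphism on each brick. If $M=1$, then $\psi\beta$ is an automorphism. So $\beta$ is injective, and its image is a single brick because $H$ has no cut vertex.

Let $M=2$. Each diagonal is mapped onto a brick. Suppose that $T$ has more than one brick. Then two diagonals with a common vertex are mapped onto different bricks, which meet at a vertex $q$. Write $T=T_1\cup T_2$, where $T_1$ and $T_2$ meet only in $q$ and each contains one of these two bricks. Choose a nontrivial $\sigma\in\Aut(H)$ that fixes $\psi(q)$. Let $\psi'$ agree with $\psi$ on $T_1$ and with $\sigma\psi$ on $T_2$.

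By projectivity, $\psi\beta(h)=\pi(h_i)$ and $\psi'\beta(h)=\pi'(h_{i'})$ for some automorphisms $\pi,\pi'$ and indices $i,i'$. If $i=i'$, then the two diagonals give $\pi'=\pi$ and $\pi'=\sigma\pi$, which is impossible. If $i\ne i'$, then $\pi'(h_{i'})\in\{\pi(h_i),\sigma\pi(h_i)\}$ for all $h$, which is impossible because $r\ge3$. So $T$ is a brick.

For general $M$, two diagonals that differ in only one coordinate lie in the image of a homomorphism $H^2\to H^M$. Hence all diagonals are mapped onto the same brick. The result now follows from projectivity.
\end{proof}

\begin{lemma}
\label{lem:rigid}
An endomorphism $\alpha$ of $A$ that preserves each $G$-orbit of vertices is injective.
\end{lemma}

\begin{proof}
The group $G$ permutes the pieces and preserves positions within them. The pieces are connected, and no edge joins two of them. So $\alpha$ maps the piece of an arc $(a,b)$, preserving positions, onto the piece of an arc $(a',b')$ in the same $G$-orbit. Also, $\alpha$ maps old vertices to old vertices, and a vertex of a piece has at most one old neighbour. Hence $\alpha(a)=a'$ and $\alpha(b)=b'$. Thus $\alpha$ induces an endomorphism of $A_0$ that preserves each $G$-orbit of arcs.

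In the same way, this endomorphism maps the cube of each constraint $(u,v,i)$, preserving positions, onto the cube of a constraint $(u',v',i)$. Since it preserves the orbits of the arcs from terminals to cubes, it sends $(u,p)$ to $(u',p)$ and $(v,p)$ to $(v',p)$ for all $p$. It therefore induces a map $X\to X$ that preserves each $R_i$. By Theorem \ref{thm:csp}(b) this map is a bijection, and so $\alpha$ is injective.
\end{proof}

\subsection{The core of $\Ga$}

Apply Theorem \ref{thm:sym} to $A$ and $G$, with $\Psi=H$ and $t=1$. We obtain in polynomial time a connected symmetric graph $\Ga$ of bounded valency with $H\to\Ga\to A$. By Theorem \ref{thm:sym}(b), its order is at least $|V(A)|>r$.

\begin{lemma}
\label{lem:dict}
Every homomorphism $\beta:\Ga\to A$ has the form $\beta(x)=\alpha(x_j)$, for a place $j$ and an endomorphism $\alpha$ of $A$.
\end{lemma}

\begin{proof}
Regard $V(A)$ as a basis of a real vector space. By Lemma \ref{lem:brick} and Theorem \ref{thm:sym}(d), we have $\beta(x)=\beta_0(x_i,x_j)$ for two distinct places $i$ and $j$. By Theorem \ref{thm:sym}(c), for any cells $c$ and $c'$ the map $(h,h')\mapsto\beta_0(c(h),c'(h'))$ is a homomorphism $H^2\to A$. So it depends on exactly one of $h$ and $h'$.

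It depends on $h$ if and only if $h\mapsto\beta_0(c(h),b)$ is non-constant, where $b$ is any vertex in the image of $c'$. The outcome is therefore unchanged if $c'$ is replaced by a cell whose image meets that of $c'$. The same holds for $c$. Since $A$ is connected, the outcome is the same for all pairs of cells. So $\beta_0$ depends on only one argument, and it restricts to a homomorphism on each brick.
\end{proof}

If $Y$ is $3$-colourable, then $H\to\Ga\to A\to H$ by (\ref{eq:A}), and so $\Ga^*\cong H$. The next lemma therefore completes the proof of Theorem \ref{thm:cores}.

\begin{lemma}
If $Y$ is not $3$-colourable, then $\Ga$ is a core.
\end{lemma}

\begin{proof}
By (\ref{eq:A}), the core $A^*$ is not isomorphic to $H$. It is connected and contains a copy of $H$, so it has a vertex $a^*$ whose valency in $A^*$ exceeds $\val(H)$. Every endomorphism of $A$ is injective on $A^*$. Since $r\ge3$, some $G$-orbit $O$ consists of vertices that lie in only one brick. These have valency $\val(H)$, so no endomorphism of $A$ maps $a^*$ into $O$.

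Let $\phi$ be a retraction of $\Ga$. By Lemma \ref{lem:dict},
$$
\phi(x)_l=\alpha_l(x_{j(l)})\qquad(1\le l\le N),
$$
where the $\alpha_l$ are endomorphisms of $A$. Take a real vector space with a basis indexed by the $G$-orbits on $V(A)$, and let $e(a)$ be the basis vector of the orbit of $a$. Put
$$
s_j(a)=\sum_{l:\,j(l)=j}e(\alpha_l(a)).
$$
By Theorem \ref{thm:sym}(a), the sum $\sum_js_j(x_j)=\sum_le(\phi(x)_l)$ is constant on $\Ga$. Applying a trade, as Theorem \ref{thm:sym}(b) allows, we obtain
\begin{equation}
\label{eq:incr}
s_j(b)-s_j(a)=s_i(gb)-s_i(ga)
\end{equation}
for all places $i\ne j$, all arcs $(a,b)$ of $A$ and all $g\in G$.

Suppose that some place $i$ is not of the form $j(l)$. Then $s_i=0$, so all $s_j$ are constant by (\ref{eq:incr}). Their sum has a positive entry at $O$. Hence so does some $s_j(a^*)$, and some $\alpha_l$ maps $a^*$ into $O$. This is a contradiction. Thus $l\mapsto j(l)$ is a permutation. Since $\phi$ is equal to each of its powers, we may choose the above representation of $\phi$ with $j(l)=l$ for all $l$. Then $s_l=e\circ\alpha_l$.

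Let $(x,y)$ be an arc of $\Ga$ fixed by $\phi$, so that $\alpha_i$ fixes $x_i$ and $y_i$ for all $i$. Take a place $l$ and an arc $(a,b)$ of $A$. By Theorem \ref{thm:sym}(a), there is a place $i\ne l$ such that $(x_i,y_i)$ lies in the orbit of $(a,b)$. By (\ref{eq:incr}),
$$
s_l(b)-s_l(a)=s_i(y_i)-s_i(x_i)=e(b)-e(a).
$$
Since $s_l(x_l)=e(x_l)$ and $A$ is connected, it follows that $s_l=e$. So each $\alpha_l$ preserves all $G$-orbits of vertices, and is injective by Lemma \ref{lem:rigid}. Hence $\phi$ is injective, and is therefore the identity.
\end{proof}

\end{document}
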